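\documentclass[11pt]{article}
\renewcommand{\baselinestretch}{1.2}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\newcommand{\comps}{{\mathbb C}}
\newcommand{\tensor}{\otimes}
\newcommand{\Tensor}{\hat{\otimes}}
\newcommand{\A}{{\mathfrak A}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{rems}{Remarks}
\newenvironment{remarks}{\begin{rems}\begin{enumerate}}{\end{enumerate}\end{rems}}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}

\title{A four point inequality for coefficient functions \\
and applications to Fig\`a-Talamanca--Herz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
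Let $G$ be a locally compact group, and let $p \in (1,\infty)$. V.\ Runde showed that the Fig\`a-Talamanca--Herz algebra $A_p(G)$ is $1$-amenable exactly when $G$ is abelian. We give a short proof. Clarkson's inequality yields an estimate for the values of $f \in A_p(G)$ at the four points $e$, $x$, $xy$, and $yx$, and this estimate, applied to an approximate diagonal, forces $xy = yx$. No idempotent theorem, no vector valued $L^p$-spaces, and no ultrapowers are needed. The same computation describes the closed ideals of $A_p(G)$ with an approximate identity bounded by $1$, and it recovers Runde's idempotent theorem for smooth Banach spaces.
\end{abstract}

\section*{Introduction}

By the Cohen--Host theorem (\cite{Coh} and \cite{Hos}), the idempotents in the Fourier--Stieltjes algebra $B(G)$ of a locally compact group $G$ are the indicator functions of the sets in the coset ring of $G$. Those of norm one belong to single cosets (\cite[Theorem 2.1]{IS}). In \cite{Run2}, V.\ Runde carried the latter result over to representations on Banach spaces that are smooth or have a smooth dual, and he applied it to the Fig\`a-Talamanca--Herz algebras $A_p(G)$. His paper culminates in the following result (\cite[Theorem 2.9]{Run2}), which we shall call the \emph{main theorem}:
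\begin{quote}
\textit{$A_p(G)$ is $1$-amenable for one $p \in (1,\infty)$ if and only if it is $1$-amenable for every such $p$, and this happens if and only if $G$ is abelian.}
\end{quote}

The case $p=2$ is \cite[Theorem 3.5]{Run1}. Later work has sharpened the result in two directions:
\begin{itemize}
\item \textit{The Fourier algebra.} Using idempotent Schur multipliers, B.\ E.\ Forrest and Runde showed that $G$ is abelian if $A(G) = A_2(G)$ is $C$-amenable with $C < 2/\sqrt{3}$ (\cite{FR}). Y.\ Choi obtained the optimal threshold $3/2$ by means of Plancherel theory (\cite{Cho}). Both arguments are specific to $p=2$.
\item \textit{General $p$.} J.\ Roydor proved a version of the idempotent theorem for norms close to one on uniformly smooth or uniformly convex spaces, and he deduced gap theorems for Fig\`a-Talamanca--Herz algebras from it (\cite{Roy}).
\end{itemize}

The proofs in \cite{Run1}, \cite{Run2}, \cite{FR}, and \cite{Cho} all pass through the \emph{anti-diagonal} $\{ (x,x^{-1}) : x \in G \}$, whose indicator function is realized as a coefficient function of the discrete group $G \times G$. For general $p$, this is where the labor lies. In \cite{Run2}, an approximate diagonal is moved into $A_p(G) \Tensor A_{p'}(G)$, and its members are written as coefficient functions on $\ell^{p'}(L^{p'}(G,L^p(G)))$. This space is uniformly convex by a theorem of M.\ M.\ Day. The limit is then taken in an ultrapower, to which the idempotent theorem is finally applied.

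We dispense with all of these steps. Our tool is the inequality
\[
  |f(e)| + |f(x)| + \frac{t}{2} |f(xy) - f(yx)| \leq 2(1+t^r)^{1/r} \| f \|
  \qquad (f \in A_p(G), \, t \geq 0),
\]
where $r = \min \{ p,p' \} > 1$. Its left hand side is a seminorm, so it need only be checked for a single coefficient function of the regular representation, and it extends at once to the projective tensor product. If $xy \neq yx$, an approximate diagonal bounded by $1$ turns it into $2 + \frac{t}{2} \leq 2(1+t^r)^{1/r}$, which is false for small $t > 0$.

The proof of the main theorem consists of Lemma \ref{four}, Proposition \ref{key}, and the proof of Theorem \ref{main}. The other three theorems of \cite{Run2} are reproved along the way (Theorems \ref{smooth}, \ref{connected}, and \ref{ideals}), but the main theorem does not depend on them.

To bound the norm of an idempotent from below by testing it at a few points is an old idea, found in \cite[Section 3.7]{Rud} and \cite{Sae} and more recently in \cite{MP}. What we add is a test that detects commutators on $G$ itself. It also gives explicit bounds greater than $1$ in Theorems \ref{ideals} and \ref{main}. Gap theorems of this kind are the subject of \cite{Roy}, which we know only from its abstract; we claim no priority for the bounds and have not compared them with those obtained there.

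\section{Coefficient functions and idempotent theorems}

Banach spaces are complex, duality brackets are bilinear, and $e$ is the identity of the group at hand.

\begin{definition}
A \emph{representation} $(\pi,E)$ of a locally compact group $G$ is a strongly continuous homomorphism $\pi$ from $G$ to the invertible operators on a Banach space $E$; it is \emph{isometric} if each $\pi(x)$ is an isometry. Its \emph{coefficient functions} are the functions
\begin{equation} \label{coeff}
  f(x) = \langle \pi(x)\eta, \phi \rangle \qquad (x \in G)
\end{equation}
with $\eta \in E$ and $\phi \in E^\ast$. Those with $\| \eta \| = \| \phi \| = 1$ are called \emph{normalized}.
\end{definition}

Everything rests on the following observation:

\begin{lemma} \label{four}
Let $f$ be a normalized coefficient function of an isometric representation $(\pi,E)$ of $G$, written as in \emph{(\ref{coeff})}. For $x,y \in G$ and $s \in \comps$, put $\eta_\pm := \eta \pm s\pi(y)\eta$ and $\phi_\pm := \phi \pm s\pi(y)^\ast\phi$. Then
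\begin{align}
  |f(e) - sf(y)| + |f(x) + sf(xy)| & \leq \| \eta_+ \| + \| \eta_- \|, \label{right} \\
  |f(e) + sf(y)| + |f(x) - sf(yx)| & \leq \| \phi_+ \| + \| \phi_- \|. \label{left}
\end{align}
\end{lemma}
\begin{proof}
The four numbers whose moduli are taken are, in this order, $\langle \eta_-,\phi \rangle$, $\langle \pi(x)\eta_+,\phi \rangle$, $\langle \eta,\phi_+ \rangle$, and $\langle \pi(x)\eta,\phi_- \rangle$.
\end{proof}

The rest of this section is not used later; it treats the two idempotent theorems of \cite{Run2}.

A Banach space is \emph{smooth} if each unit vector has only one norming functional of norm one. Equivalently, the norm is G\^ateaux differentiable away from zero (\cite[Chapter 8]{Fab}). The algebra $B(G)$ consists of the coefficient functions of the unitary representations of $G$, and the norm of $f \in B(G)$ is the minimum of $\| \eta \| \| \phi \|$ over all ways of writing $f$ in the form (\ref{coeff}) with unitary $\pi$ (\cite{Eym}).

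\begin{theorem}[{\cite[Theorem 1.5]{Run2}}] \label{smooth}
For a subset $S$ of a locally compact group $G$, the following are equivalent:
\begin{items}
\item $S = aH$ for some $a \in G$ and some open subgroup $H$;
\item $\chi_S$ is an element of $B(G)$ of norm one;
\item $S \neq \emptyset$, and $\chi_S$ is a normalized coefficient function of an isometric representation $(\pi,E)$ for which $E$ or $E^\ast$ is smooth.
\end{items}
\end{theorem}
\begin{proof}
(i) $\Longrightarrow$ (ii): With $\pi$ denoting translation on $\ell^2(G/H)$, we have $\chi_S(x) = \langle \pi(x)\delta_H,\delta_{aH} \rangle$. Hence $1 = \| \chi_S \|_\infty \leq \| \chi_S \| \leq 1$.

(ii) $\Longrightarrow$ (iii) holds because Hilbert spaces are smooth.

(iii) $\Longrightarrow$ (i): Passing from $\phi$ to $\pi(a)^\ast\phi$ with $a \in S$ replaces $S$ by $a^{-1}S$, so we may assume that $e \in S$. Let $x \in S$, $y \in G$, and $s \in [-1,1]$. The left hand side of (\ref{right}) equals $2 + s(\chi_S(xy) - \chi_S(y))$. If $E$ is smooth, the right hand side is $2 + o(s)$ as $s \to 0$, so that $\chi_S(xy) = \chi_S(y)$. Thus $x^{-1}S = S$ for all $x \in S$. If $E^\ast$ is smooth, (\ref{left}) gives $Sx^{-1} = S$ in the same way. In both cases $S$ is a subgroup, and it is open because $\chi_S$ is continuous.
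\end{proof}

The original proof of Theorem \ref{smooth} is just as short. The next theorem, on the other hand, turns out to need neither the Cohen--Host theorem nor any property of the Banach space. We write ${\cal R}(G)$ for the ring of sets generated by the left cosets of open subgroups, and $G_e$ for the identity component.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{Run2}}] \label{connected}
Let $G$ be a locally compact group such that $G/G_e$ is compact. For $S \subset G$, the following are equivalent:
\begin{items}
\item $S \in {\cal R}(G)$;
\item $\chi_S \in B(G)$;
\item $\chi_S$ is a coefficient function of a uniformly bounded representation on a reflexive space;
\item $S$ is clopen.
\end{items}
\end{theorem}
\begin{proof}
Clearly, (i) $\Longrightarrow$ (iv) and (ii) $\Longrightarrow$ (iii) $\Longrightarrow$ (iv). A clopen set $S$ is a union of cosets of $G_e$, and thus the preimage of a compact, open set $K \subset G/G_e$. Choose a symmetric neighborhood $V$ of the identity of $G/G_e$ with $KV \subset K$. The subgroup generated by $V$ is open, hence of finite index. If $H$ is its preimage in $G$, then $S$ is a finite union of left cosets of $H$. This gives (i), and translation on $\ell^2(G/H)$ gives (ii).
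\end{proof}

\section{Consequences for $A_p(G)$}

Let $G$ be a locally compact group, let $p \in (1,\infty)$, and let $p'$ be the conjugate exponent. Throughout, we put
\[
  q := \max \{ p,p' \} \qquad\text{and}\qquad r := \min \{ p,p' \},
\]
so that $(q-1)r = q$. Let $\lambda$ denote left translation on $L^{p'}(G)$. Its coefficient functions are
\[
  (\xi \ast \check{\eta})(x) = \int_G \xi(z)\eta(x^{-1}z) \, dz = \langle \lambda(x)\eta,\xi \rangle
  \qquad (\xi \in L^p(G), \, \eta \in L^{p'}(G)).
\]
The space $A_p(G)$ is made up of the sums $f = \sum_n c_n f_n$, where the $f_n$ are normalized coefficient functions of $\lambda$ and $\sum_n |c_n| < \infty$; the norm $\| f \|$ is the infimum of these sums $\sum_n |c_n|$. In particular, $\| f \|_\infty \leq \| f \|$. We use two basic facts due to C.\ Herz (see also \cite{Pie}):
\begin{itemize}
\item[(H1)] Under pointwise multiplication, $A_p(G)$ is a regular, Tauberian Banach algebra with character space $G$ (\cite{Her1} and \cite[Proposition 3 and Theorem 3]{Her2}).
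\item[(H2)] If $A_p(G)$ has a bounded approximate identity, then $G$ is amenable. If $G$ is amenable, then $A_p(G)$ has an approximate identity bounded by $1$ (\cite[Theorem 6]{Her2}).
\end{itemize}

Our only geometric input is Clarkson's inequality (\cite[Theorem 2]{Cla}). It states that
\[
  \| u+v \|^q + \| u-v \|^q \leq 2 ( \| u \|^r + \| v \|^r )^{q/r}
\]
both in $L^p(G)$ and in $L^{p'}(G)$. By the convexity of $t \mapsto t^q$, it implies
\begin{equation} \label{clarkson}
  \| u+v \| + \| u-v \| \leq 2 ( \| u \|^r + \| v \|^r )^{1/r}.
\end{equation}

\begin{proposition} \label{key}
Let $f \in A_p(G)$, let $x,y \in G$, let $s \in \comps$, and put $t := |s|$. Then
\begin{align}
  |f(e) - sf(y)| + |f(x) + sf(xy)| & \leq 2(1+t^r)^{1/r} \| f \|, \label{coset} \\
  |f(e)| + |f(x)| + \frac{t}{2} |f(xy) - f(yx)| & \leq 2(1+t^r)^{1/r} \| f \|. \label{comm}
\end{align}
\end{proposition}
\begin{proof}
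The left hand sides are continuous seminorms in $f$. By the definition of the norm, it therefore suffices to bound them by $M := 2(1+t^r)^{1/r}$ when $f$ is a normalized coefficient function of $\lambda$.

By (\ref{clarkson}), the right hand sides of (\ref{right}) and (\ref{left}) are at most $M$. This proves (\ref{coset}). Adding (\ref{right}) and (\ref{left}) and using the triangle inequality, we get
\[
  2|f(e)| + | 2f(x) + s(f(xy) - f(yx)) | \leq 2M
\]
for every $s$ of modulus $t$. For a suitable choice of the argument of $s$, the second term equals $2|f(x)| + t|f(xy) - f(yx)|$, and (\ref{comm}) follows.
\end{proof}

\subsection{Approximate identities in ideals}

For closed $F \subset G$, let $I(F)$ be the ideal of all functions in $A_p(G)$ that vanish on $F$. If $H$ is an open subgroup, then extension by zero is a contraction from $A_p(H)$ to $A_p(G)$ by the definition of the norms, and restriction to $H$ is a contraction by \cite[Theorem 1]{Her2}. Hence $I(G \setminus H)$ and $A_p(H)$ are isometrically isomorphic.

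The equivalence of (i) and (iii) below is \cite[Theorem 2.2]{Run2}, where the zero ideal is tacitly excluded; for $p=2$, it goes back to \cite[Proposition 3.12]{For}.

\begin{theorem} \label{ideals}
For a non-zero, closed ideal $I$ of $A_p(G)$, the following are equivalent:
\begin{items}
\item $I$ has an approximate identity bounded by $1$;
\item $I$ has an approximate identity bounded by some $C < (1+2^{-q})^{1/q}$;
\item $I = I(G \setminus aH)$ for some $a \in G$ and some open, amenable subgroup $H$.
\end{items}
\end{theorem}
\begin{proof}
Left translations are isometric automorphisms of $A_p(G)$. Hence (iii) $\Longrightarrow$ (i) follows from (H2), applied to $H$. The implication (i) $\Longrightarrow$ (ii) is trivial.

(ii) $\Longrightarrow$ (iii): Let $H$ be the non-empty, open set of points at which some member of $I$ does not vanish. After a translation, $e \in H$. The approximate identity tends to $\chi_H$ pointwise. Suppose that $x \in H$ and $y \in G$ satisfy $\chi_H(xy) \neq \chi_H(y)$. Applying (\ref{coset}) to the approximate identity, with $s = t$ if $xy \in H$ and $s = -t$ otherwise, we obtain
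\[
  2 + t \leq 2C(1+t^r)^{1/r} \qquad (t \geq 0).
\]
For $t = 2^{1-q}$, this says that $C \geq (1+2^{-q})^{1/q}$, a contradiction. So $x^{-1}H = H$ for all $x \in H$, and $H$ is a subgroup.

We conclude as in \cite{Run2}. Viewed in $A_p(H) \cong I(G \setminus H)$, the closed ideal $I$ has no common zero, so it is the whole algebra by (H1). By (H2), $H$ is amenable.
\end{proof}

\subsection{$1$-amenability}

For a Banach algebra $\A$, the projective tensor product $\A \Tensor \A$ carries the actions $a \cdot (f \tensor g) = af \tensor g$ and $(f \tensor g) \cdot a = f \tensor ga$, and multiplication induces a map $\Delta \colon \A \Tensor \A \to \A$.

\begin{definition}
We call $\A$ \emph{$C$-amenable} if there is a net $(d_\alpha)_\alpha$ in $\A \Tensor \A$, bounded by $C$, such that
\begin{equation} \label{diag}
  a \cdot d_\alpha - d_\alpha \cdot a \to 0 \quad\text{and}\quad a \Delta d_\alpha \to a \qquad (a \in \A).
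\end{equation}
Such a net is called an \emph{approximate diagonal}.
\end{definition}

We can now prove the main theorem.

\begin{theorem} \label{main}
For a locally compact group $G$, the following are equivalent:
\begin{items}
\item $G$ is abelian;
\item $A_p(G)$ is $1$-amenable for all $p \in (1,\infty)$;
\item $A(G)$ is $1$-amenable;
\item $A_p(G)$ is $1$-amenable for some $p \in (1,\infty)$;
\item $A_p(G)$ is $C$-amenable for some $p \in (1,\infty)$ and some $C < (1+4^{-q})^{1/q}$.
\end{items}
\end{theorem}
\begin{proof}
(ii) $\Longrightarrow$ (iii) $\Longrightarrow$ (iv) $\Longrightarrow$ (v) are trivial.

(v) $\Longrightarrow$ (i): Each $d \in A_p(G) \Tensor A_p(G)$ defines a function on $G \times G$ through $(f \tensor g)(z,w) = f(z)g(w)$. For $x,y \in G$ and $t \geq 0$, we have
\begin{equation} \label{tensor}
  |d(e,e)| + |d(x,x)| + \frac{t}{2} |d(xy,xy) - d(yx,xy)| \leq 2(1+t^r)^{1/r} \| d \|.
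\end{equation}
Indeed, for $d = f \tensor g$ this follows from (\ref{comm}) because $\| g \|_\infty \leq \| g \|$. Since the left hand side is a continuous seminorm in $d$, the general case follows from the definition of the projective norm.

Let $(d_\alpha)_\alpha$ be an approximate diagonal bounded by $C$. By (\ref{diag}),
\[
  (a(z) - a(w)) \, d_\alpha(z,w) \to 0 \quad\text{and}\quad a(z) \, d_\alpha(z,z) \to a(z)
  \qquad (a \in A_p(G), \, z,w \in G).
\]
As $A_p(G)$ separates points and has no common zero, $d_\alpha(z,w)$ tends to $1$ if $z = w$ and to $0$ otherwise. If $xy \neq yx$, then (\ref{tensor}) yields
\[
  2 + \frac{t}{2} \leq 2C(1+t^r)^{1/r} \qquad (t \geq 0).
\]
For $t = 4^{1-q}$, this says that $C \geq (1+4^{-q})^{1/q}$, a contradiction. Hence $G$ is abelian.

(i) $\Longrightarrow$ (ii): We average over the dual group $\hat{G}$. Let $D$ be the linear span of the functions $\xi \ast \check{\eta}$ with $\xi$ and $\eta$ continuous and compactly supported; it is dense in $A_p(G)$. For $\gamma \in \hat{G}$, we have $\gamma \, (\xi \ast \check{\eta}) = (\gamma\xi) \ast (\bar{\gamma}\eta)^\vee$. Hence multiplication by $\gamma$ is an isometry of $A_p(G)$, and $\gamma \mapsto \gamma u$ is norm continuous for $u \in D$ and thus for all $u \in A_p(G)$.

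Abelian groups are amenable. So $A_p(G)$ has an approximate identity $(u_\alpha)_\alpha$ bounded by $1$, and Reiter's condition (see \cite{Pie}) provides probability densities $m_\alpha \in L^1(\hat{G})$ such that
\[
  \epsilon_\alpha(\omega) := \int_{\hat{G}} | m_\alpha(\bar{\omega}\gamma) - m_\alpha(\gamma) | \, d\gamma \to 0
\]
uniformly for $\omega$ in compact subsets of $\hat{G}$. We may use one index set for both nets. Put
\[
  d_\alpha := \int_{\hat{G}} m_\alpha(\gamma) \, (\gamma u_\alpha) \tensor (\bar{\gamma} u_\alpha) \, d\gamma.
\]
Then $\| d_\alpha \| \leq 1$, and $\Delta d_\alpha = u_\alpha^2$ is an approximate identity. The substitution $\gamma \mapsto \bar{\omega}\gamma$ shows that $\| \omega \cdot d_\alpha - d_\alpha \cdot \omega \| \leq \epsilon_\alpha(\omega) \leq 2$ for $\omega \in \hat{G}$. By Plancherel's theorem, each $a \in D$ has the form $a(x) = \int_{\hat{G}} h(\omega)\omega(x) \, d\omega$ with $h \in L^1(\hat{G})$. Then $au = \int_{\hat{G}} h(\omega) \, \omega u \, d\omega$ for all $u \in A_p(G)$, so that
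\[
  \| a \cdot d_\alpha - d_\alpha \cdot a \| \leq \int_{\hat{G}} |h(\omega)| \, \epsilon_\alpha(\omega) \, d\omega \to 0.
\]
Since $D$ is dense and $(d_\alpha)_\alpha$ is bounded, (\ref{diag}) holds for all $a \in A_p(G)$.
\end{proof}

\begin{remarks}
\item The proof of (i) $\Longrightarrow$ (ii) is the familiar construction of an approximate diagonal from a Reiter net (compare \cite{Sto}), carried out directly in $A_p(G)$. It takes the place of the appeal in \cite{Run2} to \cite{Sto} and to Herz's comparison theorem \cite[Theorem C]{Her1}.
\item For (iv) $\Longrightarrow$ (i), the precise form of (\ref{clarkson}) is irrelevant. It is enough that $\| u+v \| + \| u-v \| \leq 2 + o(\| v \|)$ uniformly for $\| u \| = 1$, i.e.\ that $L^p(G)$ and $L^{p'}(G)$ are uniformly smooth.
\item Our bounds are not optimal. For $p=2$, Theorem \ref{main}(v) gives $\sqrt{17}/4$, whereas the sharp value is $3/2$ (\cite{Cho}). Theorem \ref{ideals}(ii) gives $\sqrt{5}/2$, which is Rudin's bound for idempotent measures (\cite[Section 3.7]{Rud}); the sharp bound for idempotents is $(1+\sqrt{2})/2$ (\cite{Sae} and \cite{MP}).
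\end{remarks}

\renewcommand{\baselinestretch}{1.0}
\end{document}
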